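\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\E}{\mathcal{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{\alph{enumi})}

\title{Additive Polynomials in One Parameter\\ for All Finite Groups of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Every finite group of Lie type in characteristic $p$ is realized as the Galois group of an
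explicit additive polynomial over $\F_p(t)$. The extensions are regular, and for simply
connected groups they are ramified only at infinity. They are obtained by restricting Steinberg's
cross-section to a curve whose degrees are read off the Cartan matrix. We also disprove
the conjecture of Albert and Maier that their polynomials are generic.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the constructive inverse Galois problem for finite groups of Lie type
over function fields of their own characteristic $p$. Nori~\cite{Nori} proved that $G(\F_q)$ is the
group of an unramified covering of the affine line whenever $G$ is semisimple and simply connected,
but his proof gives no equations (see the introduction of~\cite{Malle}). Equations were found type by
type: by Abhyankar~\cite{Abh} for many classical groups, by Elkies~\cite{Elkies} for the linear and
symplectic groups, and by Malle~\cite{Malle} for $G_2(q)$.

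Albert and Maier~\cite{AM} had the idea of using Steinberg's cross-section~\cite{St65} as the matrix of a
Frobenius module in the sense of Matzat~\cite{Matzat}. They obtained additive polynomials for the
classical groups (the orthogonal ones for odd $q$) and for ${}^2B_2(q)$, $G_2(q)$, ${}^2G_2(q)$, as well as a
Frobenius module for ${}^3D_4(q)$ with $q$ odd. The number of their parameters grows with the rank, and
their lower bounds for the Galois groups depend on lists of maximal subgroups. Stichel~\cite{Stichel}
carried the method over to function fields over $\F_p$, again for the classical and most
exceptional groups. An account of the subject is given in~\cite[Ch.~V]{MM}.

Our main result (Theorem~\ref{thm:prime}) removes all restrictions on the type, the characteristic and
the size of the field, and it needs only one parameter and the prime field.
\begin{quote}
\emph{Let $H$ be the group of rational points of a connected reductive group over a finite field of
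characteristic $p$, or a Suzuki or Ree group in characteristic $p$. Then $H$ is the Galois group, over
$\F_p(t)$ and over $\overline{\F}_p(t)$, of an explicit additive polynomial. In the simply connected case
the splitting field is ramified only at $t=\infty$.}
\end{quote}
The new point is the explicit construction, since mere existence follows in most cases from Nori's
theorem. The Frobenius module is written in closed form, and the polynomial is a determinant formed from it.
For a split simply connected group over $\F_q(t)$, one simply replaces the parameters of the cross-section by suitable powers
of $t$. For example, the exponents $1,2,3,6,7,10,14,16$ give $E_8(q)$ whenever $p\ge5$.
As a by-product we prove Abhyankar's inertia conjecture for those subgroups of a simply connected group
of Lie type that contain a Sylow $p$-subgroup (Corollary~\ref{cor:inertia}).

We use no lists of maximal subgroups. Instead we show that the inertia group at infinity
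contains a Sylow $p$-subgroup, and then exclude the parabolic subgroups by the product formula.
That the \emph{full} cross-section has the expected Galois group is closely related to known
results on Deligne--Lusztig varieties~\cite{Lu,HL,BR}, but these say nothing about its restriction to a
given curve. Our Lemma~\ref{lem:reduce} is a local counterpart of Lusztig's description of the
Coxeter variety~\cite[Thm.~2.6]{Lu}.

Albert and Maier asked whether their polynomials are generic. They considered this likely for
$\SL_n(q)$, and conjectured it for $\Sp_{2n}(q)$, ${}^2B_2(q)$, $\SU_n(q)$ with $n$ odd, and possibly
$G_2(q)$ and ${}^2G_2(q)$. We show that it fails in every one of these cases
(Theorem~\ref{thm:generic}). We do not decide which groups of Lie type admit some other generic polynomial.

\medskip
Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:method} constructs the Frobenius modules
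and determines their ramification at infinity. Section~\ref{sec:sc} treats the simply connected groups and gives
examples. Section~\ref{sec:all} passes to arbitrary reductive groups and to the prime field.
Section~\ref{sec:generic} deals with genericity.

\section{Notation}\label{sec:notation}

\begin{center}
\begin{tabular}{lp{10.8cm}}
$k$, $q$ & an algebraic closure of $\F_p$, and a power of $p$\\
$G$, $\phi$ & a connected reductive group over $\F_q$ and its Frobenius map\\
$F$ & an endomorphism of $G$ over $\F_q$ with $F^d=\phi$\\
$T\le B$ & an $F$-stable maximal torus and Borel subgroup\\
$U$, $U^-$ & the unipotent radicals of $B$ and of its opposite\\
$\Delta$, $W$, $X_*$ & the simple roots, the Weyl group, the cocharacter lattice\\
$U_I$, $U_I^-$ & the groups generated by the root subgroups for $I\subseteq\Delta$, resp.\ for $-I$\\
$x_\alpha$ & root subgroup maps, with $F(x_\alpha(c))=x_{\bar\alpha}(c^{q_\alpha})$ for $\alpha\in\Delta$\\
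$K$, $R$ & the field $k((s^{1/(q-1)}))$, where $s=1/t$, and its valuation ring\\
$\ord$, $O(s^e)$ & the valuation of $K$ with $\ord s=1$; an element of order at least $e$
\end{tabular}
\end{center}
A rational number is \emph{prime to $p$} if it is a unit of $\Z_{(p)}$. An element of $K$ with a pole of
order prime to $p$ is not of the form $x-x^p$ with $x\in K$.

We always work in one of three settings.
\begin{itemize}
\item[(I)] $F=\phi$, and $G$ is arbitrary.
\item[(II)] $G$ is simple, simply connected and split, and $F$ induces a symmetry of order $d\in\{2,3\}$ of its
Coxeter diagram.
\item[(III)] $q=p$, and $G$ is the restriction of scalars from $\F_{p^{2m+1}}$ to $\F_p$ of the split simply connected group
$G_0$ of type $B_2$ or $F_4$ ($p=2$) or $G_2$ ($p=3$). Let $\psi$ be the automorphism of $G$ induced by the
$p$-th power map of $\F_{p^{2m+1}}$, and let $\iota$ be induced by the special isogeny of $G_0$. Then
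$\iota^2=\psi\phi$, so $F=\psi^m\iota$ satisfies $F^2=\phi$. The group $G^F$ is the Suzuki or Ree group over $\F_{p^{2m+1}}$.
\end{itemize}
On $X_*$ we have $F\alpha^\vee=q_\alpha\bar\alpha^\vee$, and
\begin{equation}\label{eq:expand}
\text{for each $w\in W$, some power of $wF$ is multiplication by a power $p^i>1$.}
\end{equation}
In particular $wF-1$ is invertible over $\Z_{(p)}$. An $F$-simple factor of $G$ is called \emph{small} if
its finite group is of type
\[
B_l(2),\ C_l(2)\ (l\ge2),\quad F_4(2),\quad G_2(2),\quad G_2(3),\quad {}^2B_2(2),\quad {}^2G_2(3),\quad {}^2F_4(2).
\]
Simple roots are numbered as in Bourbaki.

\section{The Method}\label{sec:method}

\subsection{Frobenius Modules}

Let $L\supseteq\F_q$ be a field and $D\in G(L)$. By the Lang--Steinberg theorem~\cite[10.1]{St68},
the map $Y\mapsto YF(Y)^{-1}$ is a finite \'etale covering of $G$ with group $G^F\le G(\F_q)$. So the equation
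\[
Y=D\,F(Y)
\]
has a solution over the separable closure of $L$, unique up to right multiplication by $G^F$.
We call $L(Y)$ the \emph{solution field} of $D$. The map $\sigma\mapsto Y^{-1}\sigma(Y)$ embeds its Galois group
into $G^F$, and we write $\Gal_L(D)$ for the image. \emph{Twisting} by $g\in G(L)$ replaces $D$ by $g^{-1}DF(g)$
and $Y$ by $g^{-1}Y$, and it does not change this group.

Let $\varrho\colon G\to\GL_m$ be a representation over $\F_q$. Then
$A=\varrho\bigl(DF(D)\cdots F^{d-1}(D)\bigr)$ is the matrix of a Frobenius module. Its solutions, the vectors $x$ with
$x=Ax^{(q)}$, are the $\varrho(Y)y$ with $y\in\F_q^m$. Here ${}^{(q)}$ raises all entries to the $q$-th power.
For a row vector $\ell\in L^m$ put $\ell_0=\ell$, $\ell_{i+1}=\ell_i^{(q)}A^{-1}$, and
\begin{equation}\label{eq:f}
f(X)=\det\begin{pmatrix}X&\ell_0\\ X^q&\ell_1\\ \vdots&\vdots\\ X^{q^m}&\ell_m\end{pmatrix}.
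\end{equation}
We call $\ell$ \emph{cyclic} if $\ell_0,\dots,\ell_{m-1}$ are linearly independent.

\begin{prop}\label{prop:poly}
Suppose that $\Gal_L(D)=G^F$.
\begin{enumerate}
\item If $\ell$ is cyclic, then $f$ is a separable additive polynomial of degree $q^m$ with Galois group
$\varrho(G^F)$. If $\varrho$ is faithful on $G^F$, its roots generate the solution field of $D$.
\item If $\F_q^m$ is an irreducible $G^F$-module, then every $\ell\ne0$ is cyclic. In general,
$(1,c,\dots,c^{m-1})$ is cyclic for all but finitely many $c\in L$.
\end{enumerate}
\end{prop}
\begin{proof}
Every solution $x$ satisfies $(\ell x)^{q^i}=\ell_ix$, so $f(\ell x)=0$. The rows $\ell_i\varrho(Y)$ with $i<m$
form the Moore matrix of the entries of $\ell\varrho(Y)$. Hence $\ell$ is cyclic if and only if
$y\mapsto\ell\varrho(Y)y$ is injective on $\F_q^m$. In that case $f$ has degree $q^m$, and this map is an equivariant
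bijection onto its set of roots. This proves a). The kernel of the map is a proper $G^F$-submodule if $\ell\neq0$,
and each $y\ne0$ lies in the kernel for at most $m-1$ values of $c$. This proves b).
\end{proof}

\subsection{Steinberg's Cross-Section}\label{sec:section}

We need a version of the cross-section that is defined over $\F_q$. Choose one $\phi$-orbit in each $F$-orbit on
$\Delta$. Call these orbits $O_1,\dots,O_r$, and put $J=O_1\cup\dots\cup O_r$ and $n=|J|$.
Thus $n=r$ for split groups and in setting (II).

In a small factor that is split, let $\alpha$ and $\beta$ be the short and the long root at the multiple bond.
For ${}^2F_4(2)$ choose $J=\{\alpha_2,\alpha_1\}$ and let $(\alpha,\beta)=(\alpha_2,\alpha_1)$. We call these pairs
$(\alpha,\beta)$ \emph{special}, and we order the orbits so that $\{\alpha\}$ immediately precedes $\{\beta\}$.
Otherwise the order is arbitrary.

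In the simply connected cover of the derived group, $U_{O_j}$ and $U^-_{O_j}$ generate a group $G_j$ of
$\F_q$-rank one. Over $k$ it is a product of copies of $\SL_2$ or of $\SL_3$. We use the same letters for its elements and
their images in $G$. Let $w_j$ be the longest element of its Weyl group. Choose $v_j\in U^-_{O_j}(\F_q)$ with nonzero
coordinates at all simple roots of $O_j$. The Bruhat decomposition of $v_j$ gives
\[
b_j\dot w_j=v_ju_j\qquad\text{with } b_j,u_j\in U_{O_j}(\F_q)
\]
and a representative $\dot w_j\in G_j(\F_q)$ of $w_j$. In each factor $\SL_2$ or $\SL_3$, the last row of $v_j$ is a
multiple of the first row of $u_j^{-1}$. So $u_j$ has a nonzero coordinate at one simple root of $O_j$, and hence, being
rational, at all of them.

For $x=(x_\alpha)_{\alpha\in J}$ with nonzero entries, let $g\mapsto{}^xg$ denote conjugation of $G_j$ by the element
of its adjoint torus on which each $\alpha\in O_j$ has the value $x_\alpha$. Define
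\[
S_j(x)={}^xb_j\cdot\dot w_j,\qquad S(x)=S_1(x)\cdots S_r(x).
\]
This is polynomial in $x$. In a factor $\SL_2$ we take $v_j=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$,
which gives $S_j(x)=\left(\begin{smallmatrix}x_\alpha&-1\\1&0\end{smallmatrix}\right)$. So for $n=r$ we recover
Steinberg's cross-section and its twisted form. In all cases, moving the torus element past $\dot w_j$ gives
\begin{equation}\label{eq:gauss}
S_j(x)={}^x(v_ju_j)\cdot h_j(x).
\end{equation}
Here $h_j(x)\in T$ is the product of the $\alpha^\vee(x_\alpha)$ over the factors $\SL_2$, or of the
$(\alpha+\beta)^\vee(x_\alpha x_\beta)$ over the factors $\SL_3$ with simple roots $\alpha,\beta$.

\subsection{Admissible Degrees}\label{sec:degrees}

Let $\lambda_j\colon\Z^J\to X_*$ be the linear map induced by $h_j$. After any extension of scalars,
\begin{equation}\label{eq:reflect}
\lambda_j(x)=y-w_jy\quad\text{whenever }\langle\alpha,y\rangle=x_\alpha\text{ for all }\alpha\in O_j.
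\end{equation}
Define an endomorphism $M$ of $\Z_{(p)}^J$ by
\[
\mu_0=(F-1)^{-1}\sum_j\lambda_j(x),\qquad \mu_j=\mu_{j-1}+\lambda_j(x),\qquad
(Mx)_\alpha=x_\alpha+\langle\alpha,\mu_{j-1}\rangle\quad(\alpha\in O_j).
\]
We identify $a=(a_1,\dots,a_r)$ with the vector having the entry $a_j$ throughout $O_j$. Since $M$ commutes with the
permutation of $J$ induced by $\phi$, the vector $e=Ma=(e_1,\dots,e_r)$ is again of this kind. We put
\begin{equation}\label{eq:mu}
\lambda=\sum_j\lambda_j(a),\qquad
\mu=(F-1)^{-1}\lambda=\frac{\lambda+F\lambda+\dots+F^{d-1}\lambda}{q-1}.
\end{equation}

\begin{lemma}\label{lem:M}
The map $M$ is invertible over $\Z_{(p)}$. If all $e_j$ are positive, then so are all $a_j$.
\end{lemma}
\begin{proof}
Suppose that $Mx=0$ for some $x\in\F_p^J$. Applying \eqref{eq:reflect} with $y=-\mu_{j-1}$ gives
$\mu_j=w_j\mu_{j-1}$. Since $\mu_r=F\mu_0$, the vector $\mu_0$ is fixed by $wF$, where $w=w_1\cdots w_r$.
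By \eqref{eq:expand} it is zero. Hence all $\mu_j$ vanish, and $x=0$.

For $0\le c\le1$, define $M_c$ over $\mathbb R$ by replacing $(F-1)^{-1}$ with $\sum_{i\ge1}c^iF^{-i}$, so that
$M_1=M$. Now $M_cx=0$ leads to $wF\mu_0=c\mu_0$, so $M_c$ is invertible by \eqref{eq:expand}. Regard $M_c$ as an
$r\times r$ matrix. Its off-diagonal entries are $\le0$, because the $O_j$ lie in different $F$-orbits. Also $M_0$ is
unitriangular. So $a(c)=M_c^{-1}e$ is positive for $c=0$. If $a(c)\ge0$ and $a_j(c)=0$, then $e_j\le0$, which
is false. By continuity $a(1)$ is positive.
\end{proof}

Let $\E$ be the list consisting of $e_1,\dots,e_r$ and of one number $pe_j+e_{j+1}$ for each special pair
$(O_j,O_{j+1})$. We call $a\in\Z_{>0}^r$ \emph{admissible} if
\begin{itemize}
\item[(A1)] the members of $\E$ are positive, pairwise distinct and prime to $p$, and
\item[(A2)] in case $n>r$, the $a_j$, the members of $\E$ and the distances between them are all at least $2pn$.
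\end{itemize}
Here the distances are those between two members of $\E$. By Lemma~\ref{lem:M}, an admissible vector is given by
\begin{equation}\label{eq:a}
a=N\cdot M^{-1}\bigl(1+p(r+j)\bigr)_{j=1,\dots,r},
\end{equation}
where $N>0$ is prime to $p$, clears the denominators and, if $n>r$, is large enough for (A2). Indeed, the $e_j$ are
then increasing with $e_r<2e_1$, so the numbers $pe_j+e_{j+1}$ are increasing and exceed $e_r$.

For an admissible $a$ we now choose polynomials $t_\alpha$, $\alpha\in J$. If $n=r$ and $O_j=\{\alpha\}$, let
$t_\alpha$ be any polynomial of degree $a_j$ in $\F_q[t]$, for instance $t^{a_j}$. If $n>r$, assign to the roots
$\alpha\in O_j$ the conjugates $\omega_\alpha$ of a generator of $\F_{q^{|O_j|}}/\F_q$, with
$\omega_{\phi\alpha}=\omega_\alpha^q$, and put
\begin{equation}\label{eq:t}
t_\alpha=t^{a_j}(1+\varepsilon_\alpha),\qquad
\varepsilon_\alpha=\sum_{i=0}^{|O_j|-1}\omega_\alpha^i\,s^{\,p(n+|O_1|+\dots+|O_{j-1}|+i)}.
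\end{equation}
The $\varepsilon_\alpha$ are linearly independent over $k$ (Vandermonde), and all their exponents are multiples of $p$
in $[pn,2pn)$. In both cases
\[
S(t):=S\bigl((t_\alpha)_{\alpha\in J}\bigr)\in G(\F_q[t]).
\]

\subsection{Auxiliary Material}

Let $G^+$ be the normal subgroup of $G^F$ generated by $U^F$ and $(U^-)^F$. Then $G^F=G^+T^F$, and $G^+=G^F$ if $G$ is
semisimple and simply connected~\cite[12.4]{St68}. The first lemma is due to Tits (see \cite[(1.6)]{Seitz}).

\begin{lemma}\label{lem:tits}
If $U^F\le\Gamma\le G^F$, then $\Gamma$ contains $G^+$ or lies in a proper $F$-stable parabolic subgroup $P\ge B$.
\end{lemma}
\begin{proof}
Let $I$ be the union of those $F$-orbits $O\subseteq\Delta$ for which $(U_O^-)^F\le\Gamma$. For such $O$, the group
$\Gamma$ contains a representative of the corresponding simple reflection $w_O$ of $W^F$. If $\Gamma$ meets $BwB$,
then it contains a representative of $w$, and hence $(U_O^-)^F$ for every $O$ such that $w_Ow$ is shorter than $w$.
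Induction on the length gives $w\in W_I$. So $\Gamma\le BW_IB$. If $I=\Delta$, then $\Gamma$ contains a representative of the
longest element, and therefore $(U^-)^F$.
\end{proof}

Let $U_+$ be the product of the root subgroups for the non-simple positive roots. The next lemma uses two known results.
\begin{itemize}
\item[(H)] If $G$ has no small factor, then $U_+^F=[U^F,U^F]$ \cite[Lemma~7]{Howlett}.
\item[(L)] If $n=r$, the variety of all $y\in U$ with $yF(y)^{-1}\in\prod_j(U_{O_j}\setminus\{1\})$ is isomorphic to a
Coxeter variety and is irreducible \cite[2.6, 4.8]{Lu}. Equivalently, $\prod_{\alpha\in J}x_\alpha(\xi_\alpha)$ has Galois
group $U^F$ over $k(\xi_\alpha:\alpha\in J)$ when the $\xi_\alpha$ are indeterminates.
\end{itemize}
We need (L) only for the three small twisted groups.

\begin{lemma}\label{lem:sylow}
Let $u=u_1'\cdots u_r'$ with $u_j'\in U_{O_j}(K)$, and let $\xi_\alpha$ be the coordinate of $u$ at $\alpha\in J$.
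Suppose that every nontrivial $k$-linear combination of the $\xi_\alpha$ and of the products $\xi_\alpha^p\xi_\beta$, for
$(\alpha,\beta)$ special, has a pole of order prime to $p$. Then $\Gal_K(u)=U^F$, for any solution $y\in U$ of $y=uF(y)$.
\end{lemma}
\begin{proof}
Each homomorphism $\chi\colon U^F\to\F_p$ restricts to $\Gal_K(u)$ and so defines an Artin--Schreier class
$[\chi]\in K/\{x-x^p\}$, additively in $\chi$. Since $U^F$ is a $p$-group, it suffices to show that $[\chi]\ne0$ for
$\chi\ne0$. We do this by representing $[\chi]$ by a combination as in the statement.

\emph{Characters trivial on $U_+^F$.} The coordinates of $y$ at the simple roots satisfy
$y_{\bar\alpha}=\xi_{\bar\alpha}+y_\alpha^{q_\alpha}$, where $\xi_\alpha=0$ for $\alpha\notin J$. Elimination along an
$F$-orbit gives an equation $y_0-y_0^Q=\sum_\alpha\xi_\alpha^{p^{i_\alpha}}$, summed over the orbit, for a power $Q$ of $p$.
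The orbit contributes a factor $\F_Q$ to $U^F/U_+^F$, acting on $y_0$ by translation. Its character
$\operatorname{Tr}(c\,\cdot)$ has the class of $c\sum\xi_\alpha^{p^{i_\alpha}}$, which is that of
$\sum c^{p^{-i_\alpha}}\xi_\alpha$. Every orbit meets $J$, so each $\chi\neq0$ gives a nontrivial combination.
Now $U^F$ is the direct product of the corresponding groups for the $F$-simple factors. By (H), only the small factors remain.

\emph{Small split factors.} Let $(\alpha,\beta)$ be the special pair. We claim that $\chi(x_\gamma(1))=0$ for every
non-simple positive root $\gamma$ other than $\alpha+\beta$ and $p\alpha+\beta$. For $G_2$ this follows from the commutators
$[x_\beta,x_{3\alpha+\beta}]$ and $[x_\alpha,x_{2\alpha+\beta}]$ if $p=2$, or $[x_\beta,x_{3\alpha+\beta}]$ and
$[x_\alpha,x_{\alpha+\beta}]$ if $p=3$. For $B_l$, $C_l$, $F_4$, the value is zero if $\gamma$ is a sum of two positive roots of
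its own length. Moreover, $\chi$ has equal values at the two non-simple positive roots of any subsystem $B_2$. These two rules
give the claim.

So $\chi$ factors through the quotient $\bar U$ of $U$ with the roots $\alpha,\beta,\alpha+\beta,p\alpha+\beta$. For a suitable choice
of signs its group law is
\[
(y_1,y_2,y_3,y_4)(y_1',y_2',y_3',y_4')=(y_1+y_1',\ y_2+y_2',\ y_3+y_3'+y_2y_1',\ y_4+y_4'+y_2y_1'^{\,p}),
\]
or else $\chi$ differs from such a character by one trivial on $U_+^F$. The characters of $\bar U(\F_p)$ are spanned by
$y_1$, $y_2$ and $y_3-y_4$. The image of $u$ is $(\xi_\alpha,\xi_\beta,0,0)$, so
\[
y_1-y_1^p=\xi_\alpha,\qquad y_3-y_3^p=\xi_\beta y_1^p,\qquad y_4-y_4^p=\xi_\beta y_1^{p^2}.
\]
Hence $x=y_3-y_4$ satisfies $x-x^p=\xi_\alpha^p\xi_\beta$. Right multiplication by $\bar U(\F_p)$ translates $x$ by the
third character, whose class is therefore $\xi_\alpha^p\xi_\beta$.

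\emph{The groups ${}^2B_2(2)$ and ${}^2G_2(3)$.} Here $u=x_\alpha(\xi)$. By (L), the equation for $y$ defines a connected
\'etale $U^F$-covering of the affine $\xi$-line. As $U^F$ is a $p$-group, this covering is totally ramified at infinity.
The degree of $K/k((1/\xi))$ is prime to $p$, so the Galois group over $K$ is still $U^F$.

\emph{The group ${}^2F_4(2)$.} We first show that $U^F$ is generated by three elements. Each $F$-orbit of positive roots
contains one long root. Filter $U^F$ by the weight of this root, where long simple roots have weight $\sqrt2$ and short ones
have weight $1$. Each orbit contributes a layer of order $2$. If $\gamma$, $\gamma'$ and $\gamma+\gamma'$ are long positive
roots, the commutator of generators for $\gamma$ and $\gamma'$ is a generator for $\gamma+\gamma'$ modulo higher weight. So
$U^F$ is generated by elements for the simple roots $\alpha_1$, $\alpha_2$, $\alpha_2+2\alpha_3$, $\alpha_2+2\alpha_3+2\alpha_4$
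of the long subsystem $D_4$. For the third of these we can take the square of the second.

Write $u=x_{\alpha_2}(\eta)x_{\alpha_1}(\xi)$. Then $y=uF(u)\phi(y)$. Project this equation to the group
$U_{\{\alpha_1,\alpha_2,\alpha_3\}}$ of type $B_3$, where $uF(u)$ becomes
$x_{\alpha_2}(\eta)x_{\alpha_1}(\xi)x_{\alpha_3}(\eta)$. Write the image of $y$ as $y'y''$, with
$y''\in U_{\{\alpha_2,\alpha_3\}}$ and $y'$ in the abelian normal complement. The coordinates $y_0,\dots,y_3$ of $y'$ at
$\alpha_1$, $\alpha_1+\alpha_2$, $\alpha_1+\alpha_2+\alpha_3$, $\alpha_1+\alpha_2+2\alpha_3$ satisfy
\[
y_0+y_0^2=\xi,\quad y_1+y_1^2=\eta\xi+\eta y_0^2=\eta y_0,\quad y_2+y_2^2=\eta y_1^2,\quad y_3+y_3^2=\eta^2y_1^2.
\]
Thus $x=y_1+y_2+y_3+\eta(y_0+y_1)$ satisfies $x+x^2=\eta^2\xi$. For indeterminates $\xi,\eta$, the solution field
therefore contains the three independent Artin--Schreier extensions with classes $\xi$, $\eta$, $\eta^2\xi$. By (L) they
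belong to three independent characters of $U^F$, which must span all characters. Specializing $\xi$ and $\eta$ to $K$ completes
the proof.
\end{proof}

\subsection{The Ramification at Infinity}

\begin{lemma}\label{lem:reduce}
For $\alpha\in O_j$ let $\xi_\alpha\in K$ have a pole of order $e_j>0$. Put $e_0=\min_je_j$ and
$E=\prod_j{}^\xi(v_ju_j)$. Then there is $g\in U^-(K)T(R)$ such that $g^{-1}EF(g)=u_1'\cdots u_r'$ with
$u_j'\in U_{O_j}(K)$. The coordinate of $u_j'$ at $\alpha\in O_j$ is $c_\alpha\xi_\alpha(1+O(s^{e_0}))$ with
$c_\alpha\in k^\times$.
\end{lemma}
\begin{proof}
Define $\kappa$ in the adjoint torus of $G$ by $\alpha(\kappa)=\xi_\alpha$ for $\alpha\in J$, and
$\bar\alpha(\kappa)=\alpha(\kappa)^{q_\alpha}$ whenever $\bar\alpha\notin J$. After conjugating by $\kappa^{-1}$, we have to
treat $E'=\prod_jv_ju_j$ and $F'=\Ad(\kappa)^{-1}\circ F\circ\Ad(\kappa)$. For $\alpha\in\Delta$,
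\[
F'(x_{-\alpha}(c))=x_{-\bar\alpha}\bigl(c^{q_\alpha}\cdot\bar\alpha(\kappa)\alpha(\kappa)^{-q_\alpha}\bigr).
\]
The factor $\bar\alpha(\kappa)\alpha(\kappa)^{-q_\alpha}$ equals $1$ if $\bar\alpha\notin J$. If $\bar\alpha\in O_j$, it has order
$(Q-1)e_j\ge e_0$ for some power $Q>1$ of $p$. Say that an element of $G(R)$ has \emph{level} $l$ if it is $1$ modulo $s^l$. Then $F'$
maps $U^-_{F^iO_j}(R)$ to $U^-_{F^{i+1}O_j}(R)$ without lowering the level. It raises the level by $e_0$ when
$F^{i+1}O_j=O_j$, which happens at least once in any $d$ consecutive steps.

Recall that $U_I$ commutes with $U^-_{I'}$ if $I\cap I'=\emptyset$. So $E'=v_1\cdots v_r\,u_1\cdots u_r$. Twisting by
$v_1\cdots v_r$ (with respect to $F'$) gives, for $i=1$, an element of the shape
\[
E_i=\theta\,\tilde u_1\cdots\tilde u_r\,\tilde v_1\cdots\tilde v_r=\theta\prod_j\tilde u_j\tilde v_j,\qquad
\theta\in T(R),\quad \tilde u_j\in U_{O_j}(R),\quad \tilde v_j\in U^-_{F^iO_j}(R).
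\]
If $F^iO_j\ne O_j$, then $\tilde u_j$ and $\tilde v_j$ commute. Otherwise $\tilde v_j$ has some level $l\ge e_0$. The
decomposition of the big cell of $G_j$ then gives $\tilde u_j\tilde v_j=\hat v_j\theta_j\hat u_j$, where $\hat v_j$ and $\theta_j$
have level $l$ and $\hat u_j\equiv\tilde u_j$ modulo $s^l$. Move all negative factors to the left, which only conjugates
them by elements of $T(R)$, and twist by their product. The result is an element $E_{i+1}$ of the required shape.

The levels of the $\tilde v_j$ tend to infinity. So the product of the twisting elements converges in $U^-(R)$, and $E_i$
converges to an element $\theta\,\tilde u_1\cdots\tilde u_r$ in which $\theta$ has level $e_0$ and $\tilde u_j\equiv u_j$ modulo
$s^{e_0}$. Twisting by $\prod_{i\ge0}F^i(\theta)$ removes $\theta$ and preserves these congruences. Finally conjugate back by
$\kappa$. The $c_\alpha$ are the coordinates of the $u_j$, which are nonzero.
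\end{proof}

\begin{prop}\label{prop:local}
Let $a$ be admissible, let $\tau\in T(k[[s]])$ be $1$ modulo $s^{2pn}$, and let $D=\tau S(t)$. Then $Y=DF(Y)$ has a solution
\[
Y\in U^-(K)\cdot\mu(s)\,T(R)\cdot U(\overline K)
\]
with respect to which $\Gal_K(D)=U^F$.
\end{prop}
\begin{proof}
Write $h_j=h_j((t_\alpha)_\alpha)$ and $h=h_1\cdots h_r$. Then $\tau h\in\lambda(t)T(R)$. By \eqref{eq:mu}, Lang's theorem and
Hensel's lemma, there is $z\in\mu(s)T(R)$ with $z=\tau hF(z)$. Put $z_0=\tau^{-1}z$ and $z_j=h_j^{-1}z_{j-1}$, so that
$z_r=F(z)$. By \eqref{eq:gauss},
\[
z^{-1}DF(z)=\prod_jz_{j-1}^{-1}S_jz_j=\prod_j{}^\xi(v_ju_j),\qquad
\xi_\alpha=\frac{t_\alpha}{\alpha(z_{j-1})}\quad(\alpha\in O_j).
\]
The definition of $M$ is the additive form of these formulas. So $\xi_\alpha$ has a pole of order $e_j$. If $n>r$, we may also apply
this remark to the $\Z_{(p)}$-module of principal units of $K$. We find that, up to a constant factor,
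\begin{equation}\label{eq:xi}
\xi_\alpha=t^{e_j}\prod_\beta(1+\varepsilon_\beta)^{M_{\alpha\beta}}\bigl(1+O(s^{2pn})\bigr)
=t^{e_j}\Bigl(1+\sum_\beta M_{\alpha\beta}\varepsilon_\beta+O(s^{2pn})\Bigr).
\end{equation}

Let $g$ and $u=u_1'\cdots u_r'$ be given by Lemma~\ref{lem:reduce}, and let $\xi'_\alpha$ be the coordinates of $u$. They have the
same pole orders as the $\xi_\alpha$. If $n>r$ they also satisfy \eqref{eq:xi} up to constant factors, because $e_0\ge2pn$.

We check the hypothesis of Lemma~\ref{lem:sylow}. Let $\zeta$ be a nontrivial combination as in that lemma, and let
$e^*\in\E$ be the largest pole order of a term occurring in it. If $n=r$, or if $e^*$ comes from a special pair, then only one
term has this order, and $\ord\zeta=-e^*$ is prime to $p$. Otherwise (A2) and \eqref{eq:xi} give
\[
\zeta=t^{e^*}\Bigl(c+\sum_\beta c_\beta\varepsilon_\beta+O(s^{2pn})\Bigr).
\]
Here $(c_\beta)$ is a nontrivial combination of rows of $M$ modulo $p$, so it is nonzero by Lemma~\ref{lem:M}. The order of the
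bracket is therefore a multiple of $p$ smaller than $2pn\le e^*$. Again $\zeta$ has a pole of order prime to $p$.

Thus $\Gal_K(u)=U^F$, and $Y=zgy$ with $y\in U$, $y=uF(y)$ is the required solution.
\end{proof}

\section{Polynomials for the Simply Connected Groups}\label{sec:sc}

It remains to exclude the parabolic subgroups. Let $P\ge B$ be a proper $F$-stable parabolic subgroup, and let $\omega$ be the
sum of the roots of its unipotent radical. This is a character of $P$ and a nonzero dominant weight. Let $\Theta(g)$ be the
principal minor of $\Ad(g)$ that belongs to these roots. Then
\begin{equation}\label{eq:minor}
\Theta(vgb)=\Theta(g)\,\omega(b)\qquad(v\in U^-,\ b\in P).
\end{equation}
Since $J$ meets every $F$-orbit, \eqref{eq:mu} shows that $\mu$ involves every simple coroot with a positive coefficient.
For the solution $Y$ of Proposition~\ref{prop:local} we get
\begin{equation}\label{eq:zero}
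\Theta(Y)\ne0,\qquad \ord\Theta(Y)=\langle\omega,\mu\rangle>0.
\end{equation}

\begin{thm}\label{thm:sc}
Let $G$ be semisimple and simply connected, let $a$ be admissible, and let $D=S(t)$. Then
\begin{enumerate}
\item $\Gal_{\F_q(t)}(D)=\Gal_{k(t)}(D)=G^F$, and the solution field is unramified outside $t=\infty$.
\item For any faithful $\varrho$ and cyclic $\ell$, the solution field is generated by the roots of the additive polynomial
\eqref{eq:f}. In particular, this polynomial has Galois group $G^F$.
\end{enumerate}
\end{thm}
\begin{proof}
a) Since $D\in G(\F_q[t])$ and the Lang map is finite \'etale, $Y$ is integral and unramified over $k[t]$. Take $Y$ as in
Proposition~\ref{prop:local}, and put $\Gamma=\Gal_{k(t)}(D)$. Then $U^F\le\Gamma$. Suppose that $\Gamma\le P$ with $P$ as
above. By \eqref{eq:minor}, $\Theta(Y)^{|G^F|}$ is $\Gamma$-invariant, so it lies in $k[t]$. By \eqref{eq:zero} it is a nonzero
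polynomial vanishing at infinity, which is impossible. Lemma~\ref{lem:tits} now gives $\Gamma=G^F$. Finally,
$\Gamma\le\Gal_{\F_q(t)}(D)\le G^F$.

b) This follows from Proposition~\ref{prop:poly}.
\end{proof}

If $n=r$, it follows by specialization that the full cross-section has Galois group $G^F$ over $\F_q(t_1,\dots,t_r)$, in
every type and characteristic.

We give some examples. For a split group, with $O_j=\{\alpha_j\}$, we have $D=\prod_jx_{\alpha_j}(t^{a_j})\dot w_j$ and
\[
(q-1)e_j=(q+1)a_j+q\sum_{i<j}\langle\alpha_j,\alpha_i^\vee\rangle a_i+\sum_{i>j}\langle\alpha_j,\alpha_i^\vee\rangle a_i.
\]
Formula \eqref{eq:a} works for all $q$, but much smaller exponents often suffice. The following are admissible whenever $p\ge5$.
\begin{center}\small
\begin{tabular}{lll}
 & $a$ & $(q-1)e$\\ \hline
$F_4$ & $1,2,3,6$ & $q-1,\ q-4,\ q-3,\ 3q+6$\\
$E_6$ & $1,2,3,6,9,12$ & $q-2,\ 2q-4,\ 2q-3,\ q-3,\ 3q-3,\ 3q+12$\\
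$E_7$ & $1,2,3,6,7,10,12$ & $q-2,\ 2q-4,\ 2q-3,\ q-1,\ q-3,\ 3q-2,\ 2q+12$\\
$E_8$ & $1,2,3,6,7,10,14,16$ & $q-2,\ 2q-4,\ 2q-3,\ q-1,\ q-3,\ 3q-4,\ 4q-2,\ 2q+16$
\end{tabular}
\end{center}
For $E_8(q)$ we may take the adjoint module and any $\ell\ne0$, and then $f$ has degree $q^{248}$.

For ${}^2F_4(q)$ with $q=2Q^2$ and $J=(\alpha_2,\alpha_1)$, we find
\[
(q-1)e=\bigl((q+1-2Q)a_1-a_2,\ (q+1)a_2-qa_1\bigr).
\]
So $a=(2,3)$ is admissible for $q\ge8$, and $a=(6,5)$ for $q=2$.

For $G_2(q)$ with $q\ge4$ even and the short root first, $a=(2,7)$ gives $(q-1)e=(2q-5,q+7)$. Substituting into the polynomial
computed in \cite[\S6.2]{AM}, we see that
\[
X^{q^6}+t^{2q^2}X^{q^5}+t^{7q}X^{q^4}+t^{4q}X^{q^3}+t^7X^{q^2}+t^2X^q+X
\]
has Galois group $G_2(q)$ over $\F_q(t)$.

\medskip
For the next result we recall a standard fact about tori. Let $\pi$ be a local parameter over $k$ and $\nu\in X_*$.
\begin{itemize}
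\item[(T)] The equation $z=\nu(\pi)F(z)$ is tamely ramified. A fixed generator of tame inertia acts through the image of $\nu$ under
an isomorphism $X_*/(F-1)X_*\cong T^F$. Multiplying $\nu(\pi)$ by a unit changes nothing.
\end{itemize}
Abhyankar's inertia conjecture~\cite{Abh} concerns a finite group generated by the conjugates of a $p$-subgroup $V$. It predicts that
every subgroup $V\rtimes C$, with $C$ cyclic of order prime to $p$, is the inertia group of a connected \'etale covering of the
affine line with the given group. We obtain the case where $V$ is a Sylow subgroup of $G^F$.

\begin{cor}\label{cor:inertia}
Let $G$ be simple and simply connected, either split with $F=\phi$ or as in setting \emph{(II)}. For every cyclic subgroup $C\le T^F$
there is an admissible $a$ for which the inertia group of $S(t)$ at infinity is $U^F\rtimes C$.
\end{cor}
\begin{proof}
The inertia group contains $\Gal_K(D)=U^F$ as a normal subgroup, so it lies in $B^F$. Comparing the torus components of $Y$ and
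its conjugates, we see from (T) that its image in $T^F$ is generated by the class of $\lambda$. The coroots of $J$ generate
$X_*/(F-1)X_*$, and $q-1$ annihilates their classes. So any class can be obtained by prescribing $a$ modulo $q-1$. Given one admissible
vector, every integral vector congruent to it modulo $p$ in a small open cone around it is admissible. These vectors represent all classes
modulo $q-1$.
\end{proof}

\section{Polynomials for All Groups of Lie Type}\label{sec:all}

\subsection{Reductive Groups}

Let $G$ be arbitrary and $F=\phi$. The quotient $G^F/G^+$ has order prime to $p$, so in general further branch points are needed.
We introduce them by a torus factor. Let $\nu_1,\dots,\nu_l$ be a basis of $X_*$. Choose a field $\F_{q^m}$ that splits $T$ and has
nonzero, pairwise non-conjugate generators $c_1,\dots,c_l$ over $\F_q$. Fix a power $Q\ge2pn$ of $p$, and define
\[
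\tau=\operatorname{Norm}_{\F_{q^m}/\F_q}\prod_{i=1}^l\nu_i(1-c_it^{-Q})\ \in\ T(\F_q(t)).
\]
For $x\in k$ let $\delta_x\ge0$ be the largest pole order at $t=x$ of an entry of $\Ad(\tau)^{-1}$, and put $\delta=\sum_x\delta_x$.

\begin{thm}\label{thm:red}
Let $a$ be admissible with all $a_j>\delta\dim U$, and let $D=\tau S(t)$. Then
\begin{enumerate}
\item $\Gal_{\F_q(t)}(D)=\Gal_{k(t)}(D)=G^F$.
\item For any faithful $\varrho$ and cyclic $\ell$, the solution field is generated by the roots of the additive polynomial
\eqref{eq:f}.
\end{enumerate}
\end{thm}
\begin{proof}
a) Take $Y$ as in Proposition~\ref{prop:local}, so that $\Gamma=\Gal_{k(t)}(D)$ contains $U^F$. Let $b\ge0$ be the largest pole order
of an entry of $\Ad(Y)$ at a place above $t=x$, computed in a basis over $\F_q$. The equation
$\Ad(Y)^{(q)}=\Ad(D)^{-1}\Ad(Y)$ gives $qb\le\delta_x+b$. So $\Theta(Y)$ has a pole of order at most $\delta_x\dim U/(q-1)$ there.
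At infinity it has a zero of order $\langle\omega,\lambda\rangle/(q-1)\ge\min_ja_j/(q-1)$. If $\Gamma\le P$, then a power of
$\Theta(Y)$ is a nonzero rational function with more zeros than poles, which is impossible. Hence $G^+\le\Gamma$ by
Lemma~\ref{lem:tits}.

Choose $z\in T$ with $z=\tau F(z)$. At the zero of $1-c_it^{-Q}$ the valuation of $\tau$ is $Q\nu_i$. Since $|T^F|$ is prime to $p$,
(T) shows that $k(t)(z)$ has Galois group $T^F$. The element $z^{-1}DF(z)=F(z)^{-1}S(t)F(z)$ lifts naturally to the simply connected cover
$\pi\colon\tilde G\to[G,G]$. Let $\tilde Y\in\tilde G$ be a solution for this lift. Then $Y'=z\pi(\tilde Y)$ is a solution for $D$.
If $\sigma(z)=z\gamma$ with $\gamma\in T^F$, then $\sigma$ conjugates the lift by $\gamma^{-1}$, so
$\sigma(\tilde Y)\in\gamma^{-1}\tilde Y\gamma\,\tilde G^F$. Therefore $Y'^{-1}\sigma(Y')\in\gamma G^+$. Thus $\Gamma$ maps onto
$G^F/G^+$, and $\Gamma=G^F$.

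b) This follows from Proposition~\ref{prop:poly}.
\end{proof}

\subsection{The Prime Field}

Let $H=G_0(\F_{p^m})$ for a connected reductive group $G_0$ over $\F_{p^m}$. Then $H=G^F$ in setting (I), with $q=p$ and $G$ the
restriction of scalars of $G_0$ to $\F_p$. If $G_0$ is semisimple and simply connected, so is $G$. If $H$ is a Suzuki or Ree group,
then $H=G^F$ in setting (III). Let $D=S(t)$ with $a$ given by \eqref{eq:a} if $G$ is semisimple and simply connected. Otherwise let
$D=\tau S(t)$, with $N$ in \eqref{eq:a} large enough for Theorem~\ref{thm:red}.

\begin{thm}\label{thm:prime}
Let $H$ be the group of rational points of a connected reductive group over a finite field of characteristic $p$, or a Suzuki or Ree
group in characteristic $p$, and let $D$ be as above. Then
\begin{enumerate}
\item The solution field of $D$ is a regular Galois extension of $\F_p(t)$ with group $H$. It is unramified outside $t=\infty$ if $G$
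is semisimple and simply connected.
\item It is generated by the roots of the additive polynomial $f\in\F_p(t)[X]$ in \eqref{eq:f}, for any faithful $\varrho$ and cyclic
$\ell$. In particular $\Gal_{\F_p(t)}(f)\cong H$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:sc} or Theorem~\ref{thm:red} with $q=p$.
\end{proof}

For simply connected $G$, a faithful representation of the adjoint group gives in the same way an additive polynomial for $H/Z(H)$.

\section{The Question of Genericity}\label{sec:generic}

A polynomial $f(t_1,\dots,t_r,X)$ with Galois group $H$ over $\F_q(t_1,\dots,t_r)$ is \emph{generic} if every Galois extension $N/L$
with group $H$ and infinite $L\supseteq\F_q$ is the splitting field of $f(c_1,\dots,c_r,X)$ for some $c_i\in L$.

In this section $G$ is simple and simply connected, either split with $F=\phi$ or as in setting (II). Let $\dot w\in G(k)$ represent
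the twisted Coxeter element $w=w_1\cdots w_r$. Then $U\dot wU$ contains Steinberg's cross-section for this choice of representative. We show that the ramification
of its points is restricted. The argument is a variant of the fixed point method for essential dimension~\cite{RY}.

\begin{prop}\label{prop:parabolic}
Let $L\supseteq k$, let $D\in U(L)\dot wU(L)$, and let $N$ be its solution field. Let $\sigma\in\Gal(N/L)$ preserve a valuation ring
$\mathcal O\supseteq k$ of $N$ with residue field $k$. Then $\gamma=Y^{-1}\sigma(Y)$ is unipotent or lies in a proper $F$-stable parabolic
subgroup.
\end{prop}
\begin{proof}
Put $g=Y^{-1}$, so that $g^{-1}F(g)=D$ and $\sigma(g)=\gamma^{-1}g$. Since $G/B$ is complete, $g=g_0zu$ with $g_0\in G(\mathcal O)$,
$z\in T(N)$ and $u\in U(N)$. Let $\bar g_0\in G(k)$ be the reduction of $g_0$. As $\sigma$ acts trivially on the residue field, $\gamma$ fixes
$\bar g_0B$. Moreover $\bar g_0^{-1}F(\bar g_0)\in Bw'B$ for some $w'\le w$ in the Bruhat order.

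If $w'\ne w$, then $w'$ involves no reflection from one of the $F$-orbits. So $Bw'B$ lies in a proper $F$-stable parabolic subgroup
$P\ge B$. Then $\bar g_0P\bar g_0^{-1}$ is $F$-stable and contains $\gamma$.

If $w'=w$, then $g_0^{-1}F(g_0)\in U\theta\dot wU$ with $\theta\in T(\mathcal O)$, because $BwB$ is open in its closure. Comparing torus
components with $D$ gives $z=\theta\cdot wF(z)$. The valuation of $z$ is thus fixed by $wF$, and \eqref{eq:expand} gives
$z\in T(\mathcal O)$. So we may assume that $z=1$. Then $g_0^{-1}\gamma\,\sigma(g_0)=u\sigma(u)^{-1}\in U(\mathcal O)$, and reduction shows that
$\gamma$ is unipotent.
\end{proof}

\begin{lemma}\label{lem:elliptic}
The group $G^F$ contains an element $\gamma\ne1$ of order prime to $p$ that lies in no proper $F$-stable parabolic subgroup.
\end{lemma}
\begin{proof}
Write $|G^F|$ in the usual way as a polynomial in the field parameter $Q$, with $Q=p^{2m+1}$ for the Suzuki and Ree groups. Let $h$ be the
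largest index of a cyclotomic factor of this polynomial. By the order formulas, only smaller indices occur for proper parabolic subgroups.
So we may take for $\gamma$ an element whose order is a primitive prime divisor of $Q^h-1$. By Zsigmondy's theorem such a prime exists unless
$h=2$ or $(Q,h)=(2,6)$. If $h=2$, take an element of order $Q+1$ in $\SL_2(Q)$. If $(Q,h)=(2,6)$, take an element of order $9$ in
$\SL_6(2)$, $\Sp_6(2)$, $\Omega_8^+(2)$ or $\SU_4(2)$, one of order $7$ in $G_2(2)$, or a non-central one of order $3$ in $\SU_3(2)$. No proper
Levi subgroup contains such an element.
\end{proof}

\begin{thm}\label{thm:generic}
Let $V$ be a faithful $kG^F$-module of finite dimension, let $N=k(V)$, and let $L=N^{G^F}$. Then
\begin{enumerate}
\item $N$ is not contained in the solution field of any $D\in U(L)\dot wU(L)$.
\item None of the polynomials of \cite{AM} for $\SL_n(q)$, $\Sp_{2n}(q)$, $\SU_{2n+1}(q)$, ${}^2B_2(q)$, $G_2(q)$, ${}^2G_2(q)$ is generic, for
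any $n$ and $q$.
\end{enumerate}
\end{thm}
\begin{proof}
a) Otherwise $N$ equals the solution field, by comparison of degrees. Let $\sigma\in\Gal(N/L)$ correspond to the element $\gamma$ of
Lemma~\ref{lem:elliptic}. Its order is prime to $p$, so $V$ has linear coordinates that are eigenvectors for $\sigma$. The lexicographic
monomial valuation in these coordinates is preserved by $\sigma$ and has residue field $k$. This contradicts Proposition~\ref{prop:parabolic}.

b) In each of these cases the Frobenius module of \cite{AM} comes from a matrix in $U\dot wU$ with entries in the polynomial ring of the
parameters. The polynomial is monic with coefficients in this ring, and it equals $\prod_x(X-x_1)$, where $x$ runs through the solution
vectors. This factorization survives every specialization to $L$. So the splitting field of a specialization lies in a solution field as
in a), and it cannot be $N$.
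\end{proof}

\begin{rem}
\upshape
The polynomials of \cite{AM} for $\SU_{2l}(q)$, and for $\SO_m^\pm(q)$ with $m\ge5$, are not generic either, for a simpler reason. They have
$l$ and $\lfloor m/2\rfloor+1$ parameters. The groups contain $(\Z/(q+1))^{2l-1}$ and $(\Z/2)^{m-1}$, so their essential dimensions are at least
$2l-1$ and $m-1$. A generic polynomial needs at least that many parameters~\cite{BuR}.
\end{rem}

\end{document}
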